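\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\DN}{\Delta_\infty^N}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[ABP estimates for the planar infinity Laplacian]{The sharp Aleksandrov--Bakelman--Pucci estimate for the infinity Laplacian in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity subsolutions of the Poisson equation for the normalized infinity Laplacian in the plane satisfy a maximum estimate in terms of the $L^q$ norm of the right-hand side, for every $q>2$. This answers a question of Charro, De Philippis, Di Castro, and M\'aximo in dimension two. We find the best constants and the optimal endpoint space $L^{2,1}$. We also obtain a Harnack inequality and interior $C^{1,\alpha}$ estimates that depend only on integral norms of the right-hand side. The proof uses no contact set. It follows the components of the superlevel sets as they merge, and controls their number by a superadditive set function.
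\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subseteq\R^2$ be a bounded open set. This paper concerns Aleksandrov--Bakelman--Pucci (ABP) estimates for the equation
\begin{equation}\label{inf}
 -\DN u=f(x)\quad\text{in }\Omega,
 \qquad
 \DN u=|\nabla u|^{-2}\langle D^2u\nabla u,\nabla u\rangle,
\end{equation}
which describes tug-of-war with a running payoff~\cite{PSSW}. Our method applies to the whole family
\begin{equation}\label{L}
 -L_\beta u=f(x),\qquad L_\beta u=(1-\beta)\DN u+\beta\Delta u,\qquad 0\leq\beta\leq1.
\end{equation}
For $\beta=1/(p-1)$ with $2\leq p\leq\infty$, the operator $L_\beta$ is a multiple of the normalized $p$-Laplacian.

For a uniformly elliptic operator in $\R^n$, the theorem of Aleksandrov~\cite{alek}, Bakelman~\cite{bak}, and Pucci~\cite{puc} gives
\begin{equation}\label{classical}
 \sup_\Omega u\leq\sup_{\partial\Omega}u+C\|f^+\|_{L^q(\Omega)}
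\end{equation}
for subsolutions, with $q=n$. The Krylov--Safonov theory is built on this inequality; see~\cite{CafCab}. The optimal range of $q$ for given ellipticity constants was found in the plane by Astala, Iwaniec, and Martin~\cite{AIM}; for higher dimensions, see the recent preprints~\cite{CTW,HW}. There are also ABP estimates for the $p$-Laplacian with $1<p<\infty$ and for related fully nonlinear operators~\cite{ACP,DFQ,Imb}. Kitano~\cite{Kit} recently reached the endpoint $p=1$, for a weighted $1$-Laplacian.

At the other endpoint, the equation controls only one second derivative, and the linear theory is of no help. For example, the functions $(1-x_1^2)\zeta(x_2/\delta)$, with $\zeta$ a bump function and $\delta\to0$, show that \eqref{classical} fails for $-\partial_{11}$ on $(-1,1)^2$ for every finite $q$. Charro, De Philippis, Di Castro, and M\'aximo~\cite{CDDM} proved, in every dimension, that subsolutions of \eqref{inf} with $u\leq0$ on $\partial\Omega$ satisfy
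\[
 \Bigl(\sup_\Omega u^+\Bigr)^2\leq2\operatorname{diam}(\Omega)^2\int_0^{\sup_\Omega u^+}\|f^+\|_{L^\infty(\{u=t\})}\,dt.
\]
They showed that \eqref{classical} is false for $\DN$ when $q=n$, and asked whether it holds for some finite $q>n$. The question is recalled as unresolved in~\cite{Kit}.

We show that in the plane the answer is affirmative for every $q>2$. For $f\geq0$, let $f^\#(r)$ be the radial profile of the symmetric decreasing rearrangement of $f$, and normalize the Lorentz norm by
\[
 \|f\|_{L^{2,1}(\Omega)}=\int_0^\infty f^\#(r)\,dr.
\]
Throughout, $R$ is defined by $|\Omega|=\pi R^2$. Viscosity subsolutions are defined in Section~\ref{s2}.

\begin{thm}\label{thm1}
Let $\Omega\subseteq\R^2$ be a bounded open set and let $f\in C(\Omega)$. If $u\in\operatorname{USC}(\overline\Omega)$ is a viscosity subsolution of \eqref{inf} with $u\leq0$ on $\partial\Omega$, then
\begin{equation}\label{ABP}
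 \sup_\Omega u\leq\int_0^R(R-r)(f^+)^\#(r)\,dr\leq R\,\|f^+\|_{L^{2,1}(\Omega)}.
\end{equation}
In particular, for $2<q\leq\infty$ and $1/q+1/q'=1$,
\begin{equation}\label{ABPq}
 \sup_\Omega u\leq\frac1{2\pi}\Bigl(\Gamma(1+q')\,\Gamma(2-q')\,|\Omega|\Bigr)^{1/q'}\|f^+\|_{L^q(\Omega)},
\end{equation}
where $\Gamma$ is Euler's function. The constant in \eqref{ABPq} is the best possible.
\end{thm}

Theorem~\ref{thm1} is a consequence of a comparison with the radial problem. For $\beta=1$, this comparison is Talenti's theorem~\cite{Tal76}.

\begin{thm}\label{thm2}
Let $0\leq\beta\leq1$, and let $\Omega$, $f$, and $u$ be as in Theorem~\ref{thm1}, with \eqref{L} in place of \eqref{inf}. Set
\begin{equation}\label{v}
 v(r)=\int_r^R\rho^{-\beta}\int_0^\rho s^\beta(f^+)^\#(s)\,ds\,d\rho.
\end{equation}
Then $\sup_\Omega u\leq v(0)$ and $(u^+)^\#\leq v$ on $(0,R)$. In particular, \eqref{ABP} and \eqref{ABPq} hold for all $\beta\in[0,1]$.
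\end{thm}

\begin{rem}\label{sharp}
Let $\Omega=B_R$, and let $f\geq0$ be continuous and radially nonincreasing. Then $v(|x|)$ is a $C^2$ solution of \eqref{L} vanishing on $\partial\Omega$. Thus Theorem~\ref{thm2} and the first inequality in \eqref{ABP} can be equalities. Approximating an arbitrary nonincreasing profile from below, we see that $L^{2,1}$ is the largest rearrangement invariant space on a disc in which an ABP estimate for \eqref{inf} holds.
\end{rem}

Since \eqref{inf} is not uniformly elliptic, the usual passage from the ABP estimate to regularity is not available. We replace it with the following estimate, in which the constant barrier becomes an arbitrary Lipschitz supersolution.

\begin{thm}\label{thm3}
Let $0\leq\beta\leq1$, let $\Omega\subseteq\R^2$ be a bounded open set, and let $u\in\operatorname{USC}(\overline\Omega)$ be a viscosity subsolution of \eqref{L} with $f\in C(\Omega)$. Let $h\in C(\overline\Omega)$ be a viscosity supersolution of $-L_\beta h=0$ that is locally Lipschitz in $\Omega$, with $|\nabla h|\leq K$ a.e. If $u\leq h$ on $\partial\Omega$, then
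\[
 \sup_\Omega(u-h)\leq CR\Bigl(\|f^+\|_{L^{2,1}(\Omega)}+K^{2/3}\|f^+\|_{L^{2,1}(\Omega)}^{1/3}\Bigr),
\]
where $C$ is an absolute constant.
\end{thm}

\begin{thm}\label{thm4}
Let $f\in C(B_1)$, where $B_1\subseteq\R^2$, and consider \eqref{inf} in $B_1$.
\begin{enumerate}
\item Every nonnegative continuous viscosity supersolution satisfies
\[
 \sup_{B_{1/8}}u\leq2\inf_{B_{1/8}}u+C\|f^-\|_{L^{2,1}(B_1)}.
\]
\item Every bounded viscosity subsolution satisfies, for distinct $x,y\in B_{3/4}$,
\[
 \frac{|u(x)-u(y)|}{|x-y|}\leq C\Bigl(\sup_{B_1}|u|+\|f^+\|_{L^{2,1}(B_1)}\log^3\frac4{|x-y|}\Bigr).
\]
\item For each $q>2$ there is $\alpha=\alpha(q)>0$ such that every bounded viscosity solution satisfies
\[
 \|u\|_{C^{1,\alpha}(B_{1/2})}\leq C_q\Bigl(\sup_{B_1}|u|+\|f\|_{L^q(B_1)}\Bigr).
\]
\end{enumerate}
Here $C$ is absolute and $C_q$ depends only on $q$.
\end{thm}

Estimate (ii) becomes false if the logarithmic factor is deleted; see Remark~\ref{noLip}. For $f=0$, the Harnack inequality goes back to Lindqvist and Manfredi~\cite{LM}, and the planar $C^1$ and $C^{1,\alpha}$ estimates to Savin~\cite{Sav} and Evans and Savin~\cite{ES}; see~\cite{Xu,STU} for the optimal exponent. Earlier results on inhomogeneous equations, such as \cite{AS,CDDM,KZZ,Lin,LW}, use at least a local $L^\infty$ bound for $f$. We also obtain an ABP estimate for the non-normalized operator $\Delta_\infty u=\langle D^2u\nabla u,\nabla u\rangle$.

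\begin{cor}\label{cor5}
Let $q>2$, let $\Omega\subseteq\R^2$ be a bounded open set, and let $f\in C(\Omega)$. If $u\in\operatorname{USC}(\overline\Omega)$ is a viscosity subsolution of $-\Delta_\infty u=f$ with $u\leq0$ on $\partial\Omega$, then
\[
 \sup_\Omega u\leq C_q\operatorname{diam}(\Omega)^{(4-2/q)/3}\|f^+\|_{L^q(\Omega)}^{1/3}.
\]
\end{cor}

Our proof borrows two ideas. The first is Talenti's combination of the coarea formula and the isoperimetric inequality~\cite{Tal76}. Rearrangements were also used recently by Crasta and Fragal\`a~\cite{CF} to prove the Faber--Krahn inequality for the normalized $p$-Laplacian. The second is to control tangential second derivatives by the total curvature of level sets, as in~\cite{Tal81,CDDM,Kit}. In \cite{CDDM} and \cite{Kit}, an envelope makes these sets convex. We keep the level sets of $u$ itself, and must therefore estimate the number of their components, integrated over the levels. This quantity is a variant of Kronrod's linear variation~\cite{Kro}. The new ingredients are a sharp bound for it in terms of $f$ (Lemma~\ref{key}) and a flux inequality for the difference of two functions (Lemma~\ref{two}). Both are two-dimensional, and we do not treat the question of~\cite{CDDM} for $n\geq3$.

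Section~\ref{s2} contains the notation and a reduction to Morse functions. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{s3}, Theorem~\ref{thm3} in Section~\ref{s4}, and the remaining results in Section~\ref{s5}.

\section{Notation and preliminaries}\label{s2}
We write $B_r(x)$ for open discs, $B_r=B_r(0)$, $|E|$ for area, $\HH$ for length, and $f^\pm=\max\{\pm f,0\}$. We fix $\beta\in[0,1]$ and put
\[
 \gamma:=\frac{1+\beta}2\in\Bigl[\frac12,1\Bigr].
\]

As in~\cite{Kit}, we only need test functions with nonzero gradient. Our results therefore apply, in particular, to solutions in the sense of~\cite{CDDM,LW}.

\begin{dfn}
Let $f\in C(\Omega)$. An upper semicontinuous function $u:\Omega\to\R$ is a viscosity subsolution of \eqref{L} if $-L_\beta\phi(x)\leq f(x)$ whenever $\phi$ is $C^2$ near $x\in\Omega$, $u-\phi$ has a local maximum at $x$, and $\nabla\phi(x)\neq0$. A function $u$ is a viscosity supersolution if $-u$ is a subsolution with right-hand side $-f$. A viscosity solution is both a subsolution and a supersolution.
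\end{dfn}

\begin{rem}\label{red}
A subsolution for $f$ is a subsolution for $f^+$. So is its maximum with a constant, since an upper test function has zero gradient at any contact point where that constant value is taken. In Theorems~\ref{thm1}, \ref{thm2}, and~\ref{thm3} we may thus assume that $f\geq0$ and that $u$ is bounded, after replacing $u$ by $u^+$ or by $\max\{u,\min_{\overline\Omega}h\}$.
\end{rem}

Let $f\geq0$ be measurable on a bounded set $\omega$, and extend it by zero. The nonincreasing function $f^\#$ on $(0,\infty)$ is determined by
\[
 f^\#(r)>\lambda\iff\pi r^2<|\{f>\lambda\}|\qquad(\lambda\geq0).
\]
H\"older's inequality gives
\begin{equation}\label{hol}
 \|f\|_{L^{2,1}(\omega)}\leq C_q|\omega|^{1/2-1/q}\|f\|_{L^q(\omega)}\qquad(q>2).
\end{equation}
For $r>0$ and measurable $E\subseteq\omega$, define
\begin{align*}
 \sigma_f(r)&:=r^{-\beta}\int_0^rs^\beta f^\#(s)\,ds,\\
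 \Psi_f(E)&:=\frac1\gamma|E|^{1-\gamma}\int_0^\infty|E\cap\{f>\lambda\}|^\gamma\,d\lambda,
\end{align*}
with $\Psi_f(E)=0$ if $|E|=0$. In the situation of Remark~\ref{sharp}, $\sigma_f=-v'$ is the slope of the radial solution, and $\Psi_f(B_r)=2\pi r\sigma_f(r)$ is its flux.

\begin{prop}\label{psi}
Let $f,g\geq0$ be measurable on $\omega$.
\begin{enumerate}
\item $\Psi_f$ is monotone under inclusion, and $\int_Ef\,dx\leq\Psi_f(E)$.
\item If $E_1\cap E_2=\varnothing$, then $\Psi_f(E_1)+\Psi_f(E_2)\leq\Psi_f(E_1\cup E_2)$.
\item If $|E|=\pi r^2>0$, then $\Psi_f(E)\leq2\pi r\sigma_f(r)\leq2\pi r\|f\|_{L^{2,1}(\omega)}$.
\item $\sigma_{f+g}\leq\sigma_f+\sigma_g$, and $\|\cdot\|_{L^{2,1}(\omega)}$ is subadditive.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from the layer-cake formula, and (ii) from H\"older's inequality in the form
\[
 m_1^{1-\gamma}e_1^\gamma+m_2^{1-\gamma}e_2^\gamma\leq(m_1+m_2)^{1-\gamma}(e_1+e_2)^\gamma.
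\]
For (iii), write $|\{f>\lambda\}|=\pi a_\lambda^2$. Then
\[
 \Psi_f(E)\leq\frac{2\pi r^{1-\beta}}{1+\beta}\int_0^\infty\min\{r,a_\lambda\}^{1+\beta}\,d\lambda
 =2\pi r^{1-\beta}\int_0^rs^\beta f^\#(s)\,ds.
\]
Finally, $\int_{B_s}f^\#(|x|)\,dx=\sup_{|E|\leq\pi s^2}\int_Ef\,dx$ is subadditive in $f$. By superposition, so is $\int k(|x|)f^\#(|x|)\,dx$ for every nonincreasing $k\geq0$. Taking $k(s)=s^{\beta-1}\mathbf 1_{(0,r)}(s)$ and $k(s)=1/s$ gives (iv).
\end{proof}

By a Morse function we mean a function $w\in C^\infty(\R^2)$ whose critical points are nondegenerate. A bounded set contains only finitely many of them. In particular, the level sets of $w$ have zero area. We set $L_\beta w=0$ at the critical points, so that $L_\beta w$ is locally bounded.

\begin{prop}\label{approx}
Let $u\in\operatorname{USC}(\overline\Omega)$ be a bounded viscosity subsolution of \eqref{L}, with $0\leq f\in C(\Omega)$, and let $\omega\Subset\Omega$ be open. There are Morse functions $u_j$ with the following properties.
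\begin{enumerate}
\item $u_j\geq u$ on $\overline\omega$, and $\limsup_ju_j(x_j)\leq u(x)$ whenever $x_j\to x$ in $\overline\omega$.
\item $\|(-L_\beta u_j-f)^+\|_{L^{2,1}(\omega)}\to0$.
\item If $u$ is locally Lipschitz in $\Omega$ and $|\nabla u|\leq K$ a.e., then $|\nabla u_j|\leq K+1/j$ on $\overline\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the sup-convolution
\[
 u^\epsilon(x):=\max_{y\in\overline\Omega}\Bigl\{u(y)-\frac{|x-y|^2}{2\epsilon}\Bigr\},\qquad x\in\R^2;
\]
see the appendix of~\cite{CIL}. The function $u^\epsilon+|\cdot|^2/(2\epsilon)$ is convex, and the family $u^\epsilon$ has the properties in (i) as $\epsilon\to0$. For $x\in\Omega$, every maximizer lies within distance $c_\epsilon:=(2\epsilon\operatorname{osc}u)^{1/2}$ of $x$. Take $\epsilon$ so small that $2c_\epsilon<\operatorname{dist}(\omega,\partial\Omega)$, and put $f_\epsilon(x):=\max_{|y-x|\leq c_\epsilon}f(y)$. Then $f_\epsilon\to f$ uniformly on $\overline\omega$.

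By Aleksandrov's theorem \cite[Theorem~14.25]{Vil}, at almost every $x$ the function $u^\epsilon$ has a second-order Taylor expansion, and $\nabla u^\epsilon$, on the set where it exists, has the corresponding first-order expansion. Let $x\in\omega$ be such a point. If $\nabla u^\epsilon(x)\neq0$, translating test functions from $x$ to a maximizer gives
\[
 -L_\beta u^\epsilon(x)\leq f_\epsilon(x).
\]
If $\nabla u^\epsilon(x)=0$ and $x$ is a density point of $\{\nabla u^\epsilon=0\}$, the expansion of the gradient gives $D^2u^\epsilon(x)=0$. These two cases cover almost all of $\omega$.

Let $\rho_\delta$ be a standard mollifier. By Sard's theorem, there is $\xi_\delta\in B_\delta$ such that
\[
 w_\delta(x):=(u^\epsilon*\rho_\delta)(x)+\xi_\delta\cdot x
\]
is a Morse function. Let $\delta\to0$ along a sequence. Then $w_\delta\to u^\epsilon$ uniformly on $\overline\omega$. Moreover, $\nabla w_\delta\to\nabla u^\epsilon$ and $D^2w_\delta\to D^2u^\epsilon$ at every point where the Taylor expansion holds. Since $f_\epsilon\geq0$, both cases above yield
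\[
 \limsup_{\delta\to0}(-L_\beta w_\delta)\leq f_\epsilon\quad\text{a.e. in }\omega.
\]
Also $D^2w_\delta\geq-I/\epsilon$, so $-L_\beta w_\delta\leq2/\epsilon$. By dominated convergence, $(-L_\beta w_\delta-f_\epsilon)^+\to0$ in $L^3(\omega)$, and hence in $L^{2,1}(\omega)$ by \eqref{hol}. A diagonal sequence, raised by constants tending to zero, satisfies (i) and (ii).

Under the hypothesis of (iii), $|\nabla u^\epsilon|\leq K$ a.e.\ near $\overline\omega$, because $\nabla u^\epsilon(x)$ is the gradient of an upper test function for $u$ at an interior point. Thus $|\nabla w_\delta|\leq K+\delta$ on $\overline\omega$ for small $\delta$.
\end{proof}

We shall use the Gauss--Bonnet formula in the following form. Let $S\subseteq\R^2$ be a bounded domain whose boundary consists of finitely many disjoint, piecewise smooth Jordan curves, with interior angles $\theta_i\in(0,\pi)$ at the corners. Let $\kappa$ be the curvature of $\partial S$, taken positive for a disc. Then
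\begin{equation}\label{GB}
 \int_{\partial S}\kappa\,d\HH+\sum_i(\pi-\theta_i)=2\pi\chi(S),
\end{equation}
where $\chi(S)$ is two minus the number of boundary curves. In particular, $\chi(S)\leq1$.

For a Morse function $w$, the curvature of $\partial\{w>t\}$ at a noncritical point is $\kappa_w:=-\operatorname{div}(\nabla w/|\nabla w|)$. The second derivative of $w$ in the direction orthogonal to $\nabla w$ equals $-\kappa_w|\nabla w|$. Hence $\kappa_w|\nabla w|$ is locally bounded, and away from the critical points
\begin{equation}\label{split}
 -\Delta w=-L_\beta w+(1-\beta)\kappa_w|\nabla w|.
\end{equation}

\section{ABP estimates for the infinity Laplacian}\label{s3}
To explain the proof, we begin with a formal computation in a special case. Let $\beta=0$ and $f\geq0$. Suppose that $u$ is smooth, has maximum $M$, and that each set $U_t=\{u>t\}$ is a topological disc. By \eqref{split}, the coarea formula, and \eqref{GB},
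\begin{equation}\label{formal}
 \int_{\partial U_t}|\nabla u|\,d\HH=-\int_{U_t}\Delta u\,dx\leq\int_{U_t}f\,dx+2\pi(M-t).
\end{equation}
Write $|U_t|=\pi r^2$ and regard $z=M-t$ as a function of $r$. By the isoperimetric and Cauchy--Schwarz inequalities, the left-hand side is at least $2\pi rz'$. Therefore
\[
 \Bigl(\frac zr\Bigr)'\leq\frac1{r^2}\int_0^rsf^\#(s)\,ds.
\]
Since $z/r\to0$ at a smooth maximum, integration gives \eqref{ABP}.

In general, $M-t$ in \eqref{formal} must be replaced by $\int_t^MN(s)\,ds$, where $N(s)$ is the number of components of $U_s$, and we have no bound for $N$. We shall therefore argue on each component separately, until it merges with others. The superadditivity of $\Psi_f$ carries the estimate across each merger without loss.

Fix a Morse function $w$, and set
\[
 g:=(-L_\beta w)^+.
\]
An \emph{island at level $t$} is a bounded connected component of $\{w>t\}$. Each island contains a local maximum point of $w$, and any two islands are nested or disjoint. For a bounded open set $D$, let $N_w(D,s)$ be the number of islands at level $s$ contained in $D$, and put
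\[
 T_w(D):=\int_\R N_w(D,s)\,ds,\qquad
 Q(D):=\int_Dg\,dx+2\pi(1-\beta)T_w(D).
\]
Both quantities are additive over disjoint open sets. If $D$ is a union of islands at level $t$, then $N_w(D,s)$ vanishes for $s<t$, and counts the components of $D\cap\{w>s\}$ for $s\geq t$. The proofs of Lemma~\ref{key} and Corollary~\ref{tree} show that $N_w(D,\cdot)$ is always a compactly supported step function.

\begin{lem}\label{flux}
If $U$ is an island and $\nabla w\neq0$ on $\partial U$, then
\[
 \int_{\partial U}|\nabla w|\,d\HH\leq Q(U).
\]
\end{lem}

\begin{proof}
Let $t$ be the level of $U$. The divergence theorem, \eqref{split}, and the coarea formula give
\[
 \int_{\partial U}|\nabla w|\,d\HH
 \leq\int_Ug\,dx+(1-\beta)\int_t^\infty\int_{U\cap\{w=s\}}\kappa_w\,d\HH\,ds.
\]
For all but finitely many $s$, the set $U\cap\{w>s\}$ has smooth boundary. Applying \eqref{GB} to each of its components, we bound the inner integral by $2\pi N_w(U,s)$.
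\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Every island $U$ satisfies $Q(U)\leq\Psi_g(U)$.
\end{lem}

\begin{proof}
Let $t_0$ be the level of $U$, and let $t_1<\dots<t_k=\max_Uw$ be the critical values of $w$ in $U$. We prove, by downward induction on $i$, that the inequality holds for every component of $U\cap\{w>t_i\}$. For $i=k$ there is no such component.

Assume the assertion for $i+1$, and let $A$ be a component of $U\cap\{w>t_i\}$. For $t\in[t_i,t_{i+1}]$ and $\lambda\geq0$, set
\[
 A_t:=A\cap\{w>t\},\qquad m(t):=|A_t|,\qquad e_\lambda(t):=|A_t\cap\{g>\lambda\}|,
\]
and write $Q(t):=Q(A_t)$. Since level sets have zero area, $m(t)$, $Q(t)$, and $\Psi_g(A_t)$ are continuous on $[t_i,t_{i+1}]$.

\medskip
\noindent\textbf{Step 1: Monotonicity between critical levels.}
Let $t_i<t<t_{i+1}$. The set $A_t$ is nonempty, because $\max_Aw$ is a critical value. The flow of $\nabla w/|\nabla w|^2$ retracts $A$ onto $A\cap\{w\geq s\}$ for each $s\in(t_i,t_{i+1})$. These sets are therefore connected, and so is their union $A_t$ over $s>t$. Thus $A_t$ is a single island, and
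\[
 -m'(t)=\int_{\partial A_t}\frac{d\HH}{|\nabla w|},\qquad
 -Q'(t)=\int_{\partial A_t}\frac g{|\nabla w|}\,d\HH+2\pi(1-\beta).
\]
The isoperimetric inequality, the Cauchy--Schwarz inequality, and Lemma~\ref{flux} give
\[
 4\pi m\leq\HH(\partial A_t)^2\leq-m'Q.
\]
Hence $2\pi(1-\beta)=4\pi(1-\gamma)\leq-(1-\gamma)m'Q/m$, and it follows that
\begin{equation}\label{ode}
 -\bigl(m^{\gamma-1}Q\bigr)'\leq m^{\gamma-1}\int_{\partial A_t}\frac g{|\nabla w|}\,d\HH.
\end{equation}

Let $t_i<a<b<t_{i+1}$. By the coarea formula, each $e_\lambda$ is Lipschitz on $[a,b]$, with $-e_\lambda'=\int_{\partial A_t\cap\{g>\lambda\}}|\nabla w|^{-1}d\HH$ a.e. Integrate \eqref{ode}, and use $e_\lambda\leq m$ and $\gamma\leq1$. We obtain
\begin{align*}
 (m^{\gamma-1}Q)(a)-(m^{\gamma-1}Q)(b)
 &\leq\int_0^\infty\int_a^bm^{\gamma-1}(-e_\lambda')\,dt\,d\lambda\\
 &\leq\frac1\gamma\int_0^\infty\bigl(e_\lambda(a)^\gamma-e_\lambda(b)^\gamma\bigr)\,d\lambda.
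\end{align*}
This says that
\[
 H(t):=m(t)^{\gamma-1}\bigl(Q(t)-\Psi_g(A_t)\bigr)
\]
is nondecreasing on $(t_i,t_{i+1})$.

\medskip
\noindent\textbf{Step 2: The critical level.}
We claim that $\lim_{t\uparrow t_{i+1}}H(t)\leq0$.

Suppose first that $A_{t_{i+1}}\neq\varnothing$, and let $V_1,\dots,V_l$ be its components. By the induction hypothesis and Proposition~\ref{psi}(ii),
\[
 Q(t_{i+1})=\sum_jQ(V_j)\leq\sum_j\Psi_g(V_j)\leq\Psi_g(A_{t_{i+1}}).
\]
Since $m(t_{i+1})>0$, the claim follows by continuity.

If $A_{t_{i+1}}=\varnothing$, then $t_{i+1}=\max_Aw$. Taylor's formula at a maximum point gives $m(t)\geq c(t_{i+1}-t)$ for some $c>0$ and all $t<t_{i+1}$ close to $t_{i+1}$. Hence
\[
 Q(t)\leq m(t)\sup_Ag+2\pi(t_{i+1}-t)=O(m(t)).
\]
Thus $H(t)\leq O(m(t)^\gamma)\to0$, and the claim holds in this case too.

By Step~1, $H\leq0$ on $(t_i,t_{i+1})$. Letting $t\downarrow t_i$ gives $Q(A)\leq\Psi_g(A)$, which completes the induction.
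\end{proof}

The following consequence will be used in Section~\ref{s4}.

\begin{cor}\label{tree}
Every bounded open set $D$ satisfies $Q(D)\leq2\Psi_g(D)$.
\end{cor}

\begin{proof}
For a local maximum point $x\in D$ and $s<w(x)$, let $U_s(x)$ be the component of $\{w>s\}$ containing $x$. It lies in $D$ when $s$ is close to $w(x)$. Let $s_x\geq\min_{\overline D}w$ be the infimum of those $s$ for which $U_s(x)\subseteq D$. Since components of open sets are path connected,
\[
 U_{s_x}(x)=\bigcup_{s_x<s<w(x)}U_s(x)\subseteq D.
\]
Let $V_1,\dots,V_l$ be the maximal sets among the finitely many islands $U_{s_x}(x)$. They are disjoint, and every island contained in $D$ lies in one of them. By Lemma~\ref{key} and Proposition~\ref{psi},
\[
 2\pi(1-\beta)T_w(D)=2\pi(1-\beta)\sum_jT_w(V_j)\leq\sum_j\Psi_g(V_j)\leq\Psi_g(D).
\]
It remains to add the inequality $\int_Dg\,dx\leq\Psi_g(D)$.
\end{proof}

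\begin{proof}[Proof of Theorem~\ref{thm2}]
By Remark~\ref{red}, we may assume that $f\geq0$ and that $u$ is bounded. We may also assume that $\sigma_f$ is finite and that $\sup_\Omega u>0$. Fix $\eta\in(0,\sup_\Omega u)$. The set $\{u\geq\eta\}$ is a compact subset of $\Omega$, so it lies in an open set $\omega\Subset\Omega$. Let $u_j$ be given by Proposition~\ref{approx}, and put
\[
 g_j:=(-L_\beta u_j)^+,\qquad\epsilon_j:=\|(g_j-f)^+\|_{L^{2,1}(\omega)}\to0.
\]
For large $j$ we have $u_j<\eta$ on $\partial\omega$. Fix such a $j$, and let $M_j:=\max_{\overline\omega}u_j\geq\sup_\Omega u$. For $t\in[\eta,M_j]$, the set $U_t:=\omega\cap\{u_j>t\}$ is a finite union of islands of $u_j$. Define $\rho(t)\in[0,R]$ by $|U_t|=\pi\rho(t)^2$.

Sum Lemmas~\ref{flux} and~\ref{key} over these islands and apply Proposition~\ref{psi}. For all but finitely many $t$ we obtain
\[
 \int_{\partial U_t}|\nabla u_j|\,d\HH\leq\Psi_{g_j}(U_t)\leq2\pi\rho\,\bigl(\sigma_f(\rho)+\epsilon_j\bigr).
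\]
On the other hand,
\[
 (2\pi\rho)^2\leq\HH(\partial U_t)^2\leq-2\pi\rho\rho'\int_{\partial U_t}|\nabla u_j|\,d\HH.
\]
Therefore $1\leq-\rho'(\sigma_f(\rho)+\epsilon_j)$. The function $\rho$ is continuous, nonincreasing, and $C^1$ outside a finite set. Since $v(r)=\int_r^R\sigma_f$, integration yields
\begin{equation}\label{lev}
 t\leq\eta+v(\rho(t))+R\epsilon_j\qquad\text{for }\eta\leq t\leq M_j.
\end{equation}
Taking $t=M_j$, and letting $j\to\infty$ and then $\eta\to0$, we find $\sup_\Omega u\leq v(0)$.

Now let $0<t<(u^+)^\#(r)$ and take $\eta<t$. Since $\{u>t\}\subseteq U_t$, we have $\rho(t)>r$. The same limits in \eqref{lev} give $t\leq v(r)$. Hence $(u^+)^\#(r)\leq v(r)$.

Finally, $\sigma_f(\rho)\leq\int_0^\rho f^\#(s)\,ds$, so
\begin{equation}\label{green}
 v(0)\leq\int_0^R(R-s)f^\#(s)\,ds=\frac1{2\pi}\int_{B_R}\Bigl(\frac R{|x|}-1\Bigr)f^\#(|x|)\,dx,
\end{equation}
with equality if $\beta=0$. This gives \eqref{ABP}. For $1\leq q'<2$,
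\begin{align*}
 \int_{B_R}\Bigl(\frac R{|x|}-1\Bigr)^{q'}dx
 &=2\pi R^2\int_0^1(1-s)^{q'}s^{1-q'}\,ds\\
 &=|\Omega|\,\Gamma(1+q')\,\Gamma(2-q'),
\end{align*}
and \eqref{ABPq} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The estimates are the case $\beta=0$ of Theorem~\ref{thm2}. For the optimality of the constant, use the radial solutions of Remark~\ref{sharp}. If $q=\infty$, take $f=1$. If $q<\infty$, take $f=\min\{k,(R/|x|-1)^{q'-1}\}$ and let $k\to\infty$. By \eqref{green} and the equality case of H\"older's inequality, the ratio of the two sides of \eqref{ABPq} tends to $1$.
\end{proof}

\section{Comparison with supersolutions}\label{s4}
We now prove a flux inequality for the difference of two Morse functions $w$ and $h$. It comes from applying \eqref{GB} to the regions $\{h<t<w\}$.

\begin{lem}\label{two}
Let $w$ and $h$ be Morse functions, and set $g_1:=(-L_\beta w)^+$ and $g_2:=(L_\beta h)^+$. Let $D$ be a bounded union of components of $\{w>h\}$. Suppose that $d:=|\nabla w-\nabla h|>0$ and $|\nabla h|\leq K$ on $\partial D$. Then
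\[
 \int_{\partial D}\frac{d^3}{12(K+d)^2}\,d\HH\leq2\Psi_{g_1}(D)+2\Psi_{g_2}(D).
\]
\end{lem}

\begin{proof}
The boundary of $D$ is smooth, and $w=h$ on it. In the frame formed by a unit tangent and the inner unit normal to $\partial D$, we can therefore write
\[
 \nabla h=(b,a),\qquad\nabla w=(b,a+d).
\]
Where $b\neq0$, these vectors are linearly independent, and the angle between them is
\[
 \theta=\int_a^{a+d}\frac{|b|}{s^2+b^2}\,ds\in(0,\pi).
\]
Since $s^2+b^2\leq(K+d)^2$ for $s\in[a,a+d]$,
\begin{equation}\label{cubic}
 d-\theta|b|=\int_a^{a+d}\frac{s^2}{s^2+b^2}\,ds\geq\frac{d^3}{12(K+d)^2}.
\end{equation}
Where $b=0$ we put $\theta=0$, and \eqref{cubic} remains true.

By Sard's theorem, almost every $t$ is a regular value of $w$, of $h$, and of $w|_{\partial D}$. For such a $t$, consider
\[
 \Sigma_t:=D\cap\{h<t<w\}.
\]
Its boundary consists of the curves $D\cap\{w=t\}$, where the curvature is $\kappa_w$, the curves $D\cap\{h=t\}$, where the curvature is $-\kappa_h$, and the finite set $Z_t:=\partial D\cap\{w=t\}$. At a point of $Z_t$ we have $b\neq0$, so $(w,h)$ are local coordinates. Near such a point $\Sigma_t=\{w>t\}\cap\{h<t\}$, which has a corner with interior angle $\theta$.

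Let $S$ be a component of $\Sigma_t$, with $n(S)$ corners. Each corner joins an arc of $\{w=t\}$ to an arc of $\{h=t\}$, so $n(S)$ is even. By \eqref{GB},
\[
 \int_{\partial S}\kappa\,d\HH=\sum_{Z_t\cap\partial S}\theta+\pi\bigl(2\chi(S)-n(S)\bigr).
\]
The last term is nonpositive unless $\chi(S)=1$ and $n(S)=0$, in which case it equals $2\pi$. In that case $\partial S$ is a single curve, lying entirely in $\{w=t\}$ or entirely in $\{h=t\}$. Then $S$ is an island of $w$ at level $t$, or an island of $-h$ at level $-t$. Summing over $S$, we find
\begin{multline*}
 \int_{D\cap\{w=t\}}\kappa_w\,d\HH-\int_{D\cap\{h=t\}}\kappa_h\,d\HH\\
 \leq\sum_{Z_t}\theta+2\pi N_w(D,t)+2\pi N_{-h}(D,-t).
\end{multline*}
We integrate in $t$, using the coarea formula in $D$ and the area formula for $w|_{\partial D}$:
\begin{equation}\label{lens}
 \int_D\bigl(\kappa_w|\nabla w|-\kappa_h|\nabla h|\bigr)dx
 \leq\int_{\partial D}\theta|b|\,d\HH+2\pi T_w(D)+2\pi T_{-h}(D).
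\end{equation}

By the divergence theorem and \eqref{split},
\begin{align*}
 \int_{\partial D}d\;d\HH&=-\int_D\Delta(w-h)\,dx\\
 &\leq\int_D(g_1+g_2)\,dx+(1-\beta)\int_D\bigl(\kappa_w|\nabla w|-\kappa_h|\nabla h|\bigr)dx.
\end{align*}
Insert \eqref{lens}, and apply Corollary~\ref{tree} to $w$ and to $-h$. Since $0\leq1-\beta\leq1$, we obtain
\[
 \int_{\partial D}(d-\theta|b|)\,d\HH\leq2\Psi_{g_1}(D)+2\Psi_{g_2}(D).
\]
The assertion now follows from \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume that $f\geq0$, that $u$ is bounded, that $A:=\|f\|_{L^{2,1}(\Omega)}$ is finite, and that $\sup_\Omega(u-h)>0$. Fix $\eta\in(0,\sup_\Omega(u-h))$ and an open set $\omega$ with $\{u-h\geq\eta\}\subseteq\omega\Subset\Omega$.

Apply Proposition~\ref{approx} to $u$ and to $-h$. We obtain Morse functions $u_j\geq u$ and $h_j\leq h$ on $\overline\omega$, with $|\nabla h_j|\leq K_j:=K+1/j$ there, and positive numbers $A_j\to A$ such that
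\[
 \|(-L_\beta u_j)^+\|_{L^{2,1}(\omega)}+\|(L_\beta h_j)^+\|_{L^{2,1}(\omega)}\leq A_j.
\]
For large $j$, the function $z:=u_j-h_j$ is less than $\eta$ on $\partial\omega$. For $\eta<k<\max_{\overline\omega}z$, put $D_k:=\omega\cap\{z>k\}$ and write $|D_k|=\pi\rho(k)^2$.

Almost every such $k$ is a regular value of $z$. Lemma~\ref{two}, applied to $u_j$ and $h_j+k$, and Proposition~\ref{psi}(iii) then give
\[
 \int_{\partial D_k}\frac{|\nabla z|^3}{12(K_j+|\nabla z|)^2}\,d\HH\leq4\pi\rho A_j.
\]
Since $\HH(\partial D_k)\geq2\pi\rho$, the integrand is at most $4A_j$ on a subset of $\partial D_k$ of length at least $\pi\rho$. On this subset $|\nabla z|^3\leq192A_j\max\{K_j,|\nabla z|\}^2$, and hence
\[
 |\nabla z|\leq\Lambda_j:=192A_j+6K_j^{2/3}A_j^{1/3}.
\]
Consequently,
\[
 -2\pi\rho\rho'=\int_{\partial D_k}\frac{d\HH}{|\nabla z|}\geq\frac{\pi\rho}{\Lambda_j}.
\]
Thus $-\rho'\geq1/(2\Lambda_j)$ almost everywhere. Since $\rho$ is nonincreasing with values in $[0,R]$,
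\[
 \sup_\Omega(u-h)\leq\max_{\overline\omega}z\leq\eta+2R\Lambda_j.
\]
Letting $j\to\infty$ and $\eta\to0$ proves the theorem with $C=384$.
\end{proof}

\section{Harnack inequality and interior regularity}\label{s5}
In this section $\beta=0$. Cones solve $\DN h=0$ away from their vertices. On punctured discs, Theorem~\ref{thm3} therefore gives the comparison with cones of Crandall, Evans, and Gariepy~\cite{CEG}, up to an integral error.

\begin{lem}\label{cone}
Let $u$ be a viscosity subsolution of \eqref{inf} near $\overline{B_r(x)}$. Set
\[
 S(r):=\frac1r\max_{\overline{B_r(x)}}\bigl(u-u(x)\bigr),\qquad A(r):=\|f^+\|_{L^{2,1}(B_r(x))}.
\]
Then $S(r/2)^{1/3}\leq S(r)^{1/3}+CA(r)^{1/3}$ for an absolute constant $C$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm3} in $B_r(x)\setminus\{x\}$ with $h(y)=u(x)+S(r)|y-x|$. Restricting to $|y-x|\leq r/2$, we get
\[
 S(r/2)\leq S(r)+2C\bigl(A(r)+S(r)^{2/3}A(r)^{1/3}\bigr)\leq\bigl(S(r)^{1/3}+CA(r)^{1/3}\bigr)^3
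\]
with $C=384$.
\end{proof}

We need two known facts about infinity harmonic functions in the plane. First, every $K$-Lipschitz function on the boundary of a disc has a $K$-Lipschitz infinity harmonic extension to the disc~\cite{Jen,ACJ}. Second, by Evans and Savin~\cite{ES}, there are absolute constants $\alpha_0\in(0,1)$ and $C$ such that every $K$-Lipschitz infinity harmonic function $h$ in $B_r(x)$ is $C^1$ and satisfies
\begin{equation}\label{ES}
 |h(y)-h(x)-\nabla h(x)\cdot(y-x)|\leq CKr^{-\alpha_0}|y-x|^{1+\alpha_0}
\end{equation}
for $y\in B_{r/2}(x)$.

\begin{proof}[Proof of Theorem~\ref{thm4}]
(i) Let $x,y\in B_{1/8}$ and $A:=\|f^-\|_{L^{2,1}(B_1)}$. The cone $h(\xi):=u(x)(1-\frac43|\xi-x|)$ lies below $u$ on the boundary of $B_{3/4}(x)\setminus\{x\}$. By Theorem~\ref{thm3}, applied to $-u$ and $-h$, and Young's inequality,
\[
 u(y)\geq\tfrac23u(x)-C\bigl(A+u(x)^{2/3}A^{1/3}\bigr)\geq\tfrac12u(x)-C'A.
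\]

(ii) Let $x,y\in B_{3/4}$ and $r_i:=2^{-i-3}$. The estimate is trivial if $|x-y|>r_0$. Otherwise, choose $k\geq0$ with $r_{k+1}<|x-y|\leq r_k$. Iterating Lemma~\ref{cone} at $x$ gives
\begin{equation}\label{wolff}
 \frac{u(y)-u(x)}{|y-x|}\leq2S(r_k)\leq C\sup_{B_1}|u|+C\Bigl(\sum_{i=0}^{k-1}A(r_i)^{1/3}\Bigr)^3.
\end{equation}
Now use $A(r_i)\leq\|f^+\|_{L^{2,1}(B_1)}$ and $k\leq\log_2(1/|x-y|)$, and exchange $x$ and $y$.

(iii) By homogeneity, we may assume that $\sup_{B_1}|u|+\|f\|_{L^q(B_1)}\leq1$. Put $\mu:=\frac13(1-\frac2q)$. By \eqref{hol}, the $L^{2,1}$ norm of $|f|$ on a disc of radius $r$ in $B_1$ is at most $C_qr^{3\mu}$. The sum in \eqref{wolff} is thus bounded independently of $k$, and $u$ is $C_q$-Lipschitz in $B_{3/4}$.

Let $x\in B_{5/8}$ and $r\leq1/8$, and let $h$ be the infinity harmonic extension of $u|_{\partial B_r(x)}$. Theorem~\ref{thm3}, applied to $(u,h)$ and to $(-u,-h)$, gives
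\[
 |u-h|\leq C_qr^{1+\mu}\quad\text{in }B_r(x).
\]
Take $\rho:=\frac12r^{1+\mu/(1+\alpha_0)}$. By \eqref{ES}, there is an affine function $\ell$ such that
\[
 \sup_{B_\rho(x)}|u-\ell|\leq C_qr^{1+\mu}\leq C_q'\rho^{1+\alpha},\qquad\alpha:=\frac{\alpha_0\mu}{1+\alpha_0+\mu}.
\]
This holds for all $x\in B_{5/8}$ and all $\rho$ below a threshold depending only on $q$. Campanato's characterization of $C^{1,\alpha}$ by affine approximation now gives (iii).
\end{proof}

By \cite[Theorem~1.3]{STU}, which builds on~\cite{Xu}, estimate \eqref{ES} holds for every $\alpha_0<1/3$. With this input, the proof gives (iii) for every $\alpha<(q-2)/(15q-6)$, with a constant depending also on $\alpha$. We do not claim that this range is optimal.

\begin{rem}\label{noLip}
There is no Lipschitz estimate in terms of $\|f\|_{L^{2,1}}$, even for smooth solutions. Let $\zeta\in C_c^\infty((-1,1)^2)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\frac12,\frac12]^2$. For small $\delta>0$, set
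\[
 \zeta_k(x):=\zeta(2^kx_1,2^kx_2/\delta),\qquad u(x):=x_1\prod_{k=1}^N\bigl(1+\delta^2\zeta_k(x)\bigr).
\]
Let $P_k:=\{|x_1|<2^{-k},\ |x_2|<2^{-k}\delta\}$. The function $u$ is linear outside $P_1$ and inside $P_{N+1}$. On $P_k\setminus P_{k+1}$, $1\leq k\leq N$, it equals $(1+\delta^2)^{k-1}w$, where $w=x_1(1+\delta^2\zeta_k)$ satisfies
\begin{gather*}
 w_1=1+O(\delta^2),\qquad w_2=O(\delta),\\
 w_{11}=O(2^k\delta^2),\qquad w_{12}=O(2^k\delta),\qquad w_{22}=O(2^k).
\end{gather*}
Thus $\DN w=O(2^k\delta^2)$. Since $|P_k|^{1/2}=2^{1-k}\delta^{1/2}$, the $L^{2,1}$ norm of $|\DN u|$ is at most
\[
 C\delta^{5/2}\sum_{k=1}^N(1+\delta^2)^{k-1}\leq C\delta^{1/2}(1+\delta^2)^N.
\]
Choose $N$ so that $(1+\delta^2)^N$ is comparable to $\delta^{-1/2}$. As $\delta\to0$, this norm stays bounded and $|u|\leq1$ in $B_1$, while $|\nabla u(0)|=(1+\delta^2)^N\to\infty$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor5}]
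By translation and scaling, it suffices to find $\epsilon=\epsilon(q)\in(0,1)$ such that $\sup_\Omega u\leq C$ whenever $\Omega\subseteq B_{1/2}$ and $\|f^+\|_{L^q(\Omega)}\leq\epsilon$.

Choose an open set $\omega$ with $\{u\geq1\}\subseteq\omega\Subset\Omega$. Multiplying $f^+$ by a cutoff function and adding a small constant, we obtain a positive $g\in C(\overline{B_1})$ with $g>f$ on $\overline\omega$ and $\|g\|_{L^q(B_1)}\leq2\epsilon$. By~\cite{LW,PSSW}, the problem
\[
 -\DN w=g\quad\text{in }B_1,\qquad w=2x_1+2\quad\text{on }\partial B_1
\]
has a viscosity solution $w\in C(\overline{B_1})$. Theorem~\ref{thm3} gives
\[
 0\leq w-(2x_1+2)\leq C_q\epsilon^{1/3},
\]
and Theorem~\ref{thm4}(iii) bounds $w$ in $C^{1,\alpha}(B_{1/2})$ by a constant depending only on $q$. If $\epsilon$ is small, then $0\leq w\leq5$ and, by interpolation, $|\nabla w|\geq1$ in $B_{1/2}$. Hence $-\Delta_\infty w\geq g>f$ in $\omega$ in the viscosity sense. Since $u\leq w+1$ on $\partial\omega$, comparison with a strict supersolution \cite[Section~5.C]{CIL} gives $u\leq w+1\leq6$ in $\omega$. Outside $\omega$ we have $u<1$.
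\end{proof}

\end{document}
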